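\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{p_{\mathrm{har}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Local energy solutions without horizontal decay]{Local energy weak solutions in the half-space without horizontal decay}
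\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Navier-Stokes equations in $\R^3_+$ have a global in time local energy weak solution for every uniformly locally square integrable datum that tends to zero as $x_3\to\infty$. No rate is required, and nothing is assumed in the horizontal directions. More generally, it is enough that the local oscillation of the datum be small outside sets which are at most two-dimensional at large scales, in the sense of a Dini condition. The result also holds, and is new, in $\R^3$. The main tool is an induction on scales for the local energy, based on a pressure estimate that involves only a layer along the boundary. The case of arbitrary data remains open; we show that it contains the corresponding problem in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

We study the global solvability of the Navier-Stokes equations
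\begin{equation}\label{e.nse}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \dv u=0 &&\text{in }(0,T)\times\Omega,\\
&u=0&&\text{on }(0,T)\times\partial\Omega,
\end{aligned}
\right.
\end{equation}
in the half-space $\Omega=\R^3_+$, for initial data $u_0$ which are only uniformly locally square integrable. The whole space $\Omega=\R^3$ is treated at the same time.

Local energy weak solutions were introduced in $\R^3$ by Lemari\'e-Rieusset \cite{LR}; see also Kikuchi and Seregin \cite{KS}. They exist for a short time for all data in $L^2_{uloc}$, and for all time when $\|u_0\|_{L^2(B(x,1))}\to0$ as $|x|\to\infty$. Maekawa, Miura and Prange \cite{MMP} proved both statements in the half-space.

The decay assumption has since been relaxed in two ways. The first is to ask only that the oscillation of $u_0$ decay. Maremonti and Shimizu \cite{MS} consider bounded data with gradient in $L^q$. In $\R^3$, Kwon and Tsai \cite{KT} allow the oscillation on unit balls to tend to zero arbitrarily slowly as $|x|\to\infty$, provided the non-decaying part of $u_0$ is in $L^3_{uloc}$.

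The second way is to restrict the growth of
\begin{equation}\label{e.N}
N(R):=\sup_y\int_{B(y,R)\cap\Omega}|u_0|^2 .
\end{equation}
Extending \cite{LR2}, Bradshaw and Tsai \cite{BT} construct global local energy solutions in $\R^3$ when $N(R)=o(R^2)$. If the uniform local bounds on the solution are given up, it suffices that $\int_{B(0,R)}|u_0|^2=o(R^2)$. This is due to Bradshaw, Kukavica and Tsai \cite{BKT} in $\R^3$ (see also \cite{FL}), and to Bradshaw, Kukavica and O\.za\'nski \cite{BKO} in $\R^3_+$. With $O(R^2)$ in place of $o(R^2)$, the recent paper \cite{BaKO} gives existence for a finite time.

The growth $R^2$, which these global results just miss, is the most natural one in the half-space: it is that of a flow filling a layer along the wall. We reach it, go slightly beyond it, and combine it with the decay of the oscillation in a single theorem.

\subsection{Definition of local energy weak solutions}

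Let $J=\operatorname{diag}(1,1,-1)$. A scalar, vector or matrix field on $\R^3$ is \emph{mirror invariant} if $p(Jx)=p(x)$, $v(Jx)=Jv(x)$ or $F(Jx)=JF(x)J$, respectively. We always identify fields on $\R^3_+$ with their mirror invariant extensions. Thus $L^2_{uloc,\sigma}(\R^3_+)$ consists of the mirror invariant divergence-free fields on $\R^3$ for which $\|v\|_{L^2_{uloc}}=\sup_y\|v\|_{L^2(B(y,1))}$ is finite.

Let $G=(4\pi|x|)^{-1}$, and let $\zeta\in C_c^\infty(B(0,1))$ be radial and equal to $1$ near $0$. For a matrix field $F\in L^m_{uloc}$, the Helmholtz pressure $\Pi F=(-\Delta)^{-1}\partial_i\partial_jF_{ij}$ is defined up to a constant by
\begin{equation}\label{e.Pi}
\nabla\Pi F=\nabla\partial_i(\zeta G)*\partial_jF_{ij}+\nabla\partial_i\partial_j\big((1-\zeta)G\big)*F_{ij}.
\end{equation}
The last kernel is $O(\langle x\rangle^{-4})$. We put $\PP\dv F=\dv F+\nabla\Pi F$.

\begin{definition}\label{d.sol}
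Let $T<\infty$ and $u_0\in L^2_{uloc,\sigma}(\Omega)$. A pair $(u,p)$ is a \emph{local energy weak solution} on $[0,T]$ with datum $u_0$ if the following hold for every $\delta\in(0,T)$.
\begin{enumerate}
\item[(i)] $u\in L^\infty(0,T;L^2_{uloc,\sigma})$, $p\in L^{3/2}_{loc}((0,T]\times\overline\Omega)$, and
\[
\sup_y\|\nabla u\|_{L^2((0,T)\times B(y,1))}+\sup_y\|\nabla p\|_{L^{3/2}(\delta,T;L^{9/8}(B(y,1)))}<\infty .
\]
\item[(ii)] The equations in \eqref{e.nse} hold in the sense of distributions, and the boundary condition in the sense of traces.
\item[(iii)] $u$ is weakly continuous from $[0,T]$ to $L^2_{loc}(\overline\Omega)$, and $u(t)\to u_0$ in $L^2_{loc}(\overline\Omega)$ as $t\to0$.
\item[(iv)] For $t\in(0,T]$ and $0\le\phi\in C_c^\infty((0,T]\times\overline\Omega)$,
\[
\int_\Omega(\phi|u|^2)(t)+2\int_0^t\!\!\int_\Omega\phi|\nabla u|^2\le\int_0^t\!\!\int_\Omega|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nabla\phi .
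\]
\item[(v)] The harmonic function $\ph:=p-\Pi(u\otimes u)$ satisfies
\[
\lim_{x_3\to\infty}\ \sup_{x'}\int_\delta^T|\nabla\ph(x,t)|\,dt=0 .
\]
If $\Omega=\R^3$, we require $\nabla\ph=0$ instead.
\end{enumerate}
A \emph{global} solution is a pair which is a solution on every interval $[0,T]$.
\end{definition}

\begin{remark}
This is the notion proposed for non-decaying data in \cite[Definition 1.1 and Remark 1.2]{MMP}. Condition (v) excludes parasitic solutions. It is a time-integrated form of the condition in \cite{MMP}, and the form for almost every time follows from Propositions \ref{p.est} and \ref{p.pressure} below.
\end{remark}

\subsection{Outline of the results}

For $S\subset\R^3$, let $S_L=\{x:\dist(x,S)<L\}$ and $\nu_S(R)=\sup_y|S_1\cap B(y,R)|$.

\begin{definition}
A set $S$ is \emph{thin} if $\displaystyle\int_1^\infty\frac{R^3\,dR}{\nu_S(R)^2}=\infty$.
\end{definition}

Bounded sets, slabs and finite unions of Lipschitz graphs are thin. So is any set with $\nu_S(R)=O(R^2\sqrt{\log R})$. For $x\in\Omega$ we put
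\[
\osc(u_0,x)=\inf_{c\in\R^3}\|u_0-c\|_{L^2(B(x,1)\cap\Omega)} .
\]
Here is the main theorem.

\begin{theorem}\label{t.main}
Let $\Omega=\R^3_+$ or $\R^3$, and let $u_0\in L^2_{uloc,\sigma}(\Omega)$. Assume that
\begin{equation}\label{e.hyp}
\{x\in\Omega:\osc(u_0,x)>\ep\}\ \text{ is thin for every }\ep>0 .
\end{equation}
Then \eqref{e.nse} has a global local energy weak solution with datum $u_0$. Moreover, every local energy weak solution with this datum extends to a global one.
\end{theorem}

\begin{corollary}\label{c.main}
The conclusion of Theorem \ref{t.main} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\Omega=\R^3_+$ and $\sup_{x'}\osc(u_0,(x',x_3))\to0$ as $x_3\to\infty$. This includes all data which tend to zero, or to a uniform stream, away from the wall.
\item[(b)] $\int_1^\infty R^3N(R)^{-2}\,dR=\infty$. This includes $N(R)=O(R^2\sqrt{\log R})$.
\end{enumerate}
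\end{corollary}

Indeed, in case (a) the sets in \eqref{e.hyp} lie in slabs. In case (b) they satisfy $\nu(R)\le C\ep^{-2}N(R)$ by Chebyshev's inequality.

The data of \cite[Theorem 1]{MMP} and of \cite[Theorem 1.1]{KT} are such that all the sets in \eqref{e.hyp} are bounded; for \cite{KT} one interpolates between $L^1$ and $L^3$. The data of \cite[Theorem 1.5]{BT} fall under (b). A simple example covered by none of the papers quoted above is
\[
u_0(x)=\frac{(-\partial_2\psi(x'),\,\partial_1\psi(x'),\,0)}{\log(e+x_3)},
\]
with $\psi$ a non-constant quasi-periodic trigonometric polynomial. Its energy in $B(0,R)$ grows like $R^3/\log^2R$. The results of \cite{BKT,BKO} allow data outside $L^2_{uloc}$ and concern a weaker notion of solution; they neither contain Theorem \ref{t.main} nor are contained in it.

Theorem \ref{t.main} follows from a stability property of global existence. A \emph{regular flow} on a compact time interval is a divergence-free solution $a$ of
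\[
\partial_ta-\Delta a+\PP\dv(a\otimes a)=0\quad\text{in }\R^3
\]
which is continuous in time with values in $C_b^k(\R^3)$ for every $k$. When $\Omega=\R^3_+$ we also require $a$ to be mirror invariant. Such a flow may slip along the wall.

\begin{theorem}\label{t.pert}
Let $a$ be a regular flow on $[0,T]$ and let $A>0$. There is $\ep=\ep(a,T,A)>0$ with the following property. Let $u_0\in L^2_{uloc,\sigma}(\Omega)$ satisfy $\|u_0\|_{L^2_{uloc}}\le A$, and assume that the set
\begin{equation}\label{e.S0}
\{x\in\Omega:\|u_0-a(0)\|_{L^2(B(x,1)\cap\Omega)}>\ep\}
\end{equation}
is thin. Then there is a local energy weak solution on $[0,T]$ with datum $u_0$, and every solution with this datum on a shorter interval extends to $[0,T]$.
\end{theorem}

The core of the paper is an a priori estimate. In its simplest form it reads as follows.

\begin{theorem}\label{t.growth}
There are absolute constants $c,C>0$ such that every local energy weak solution satisfies, for all $R\ge1$,
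\[
\sup_y\int_{B(y,R)}|u(t)|^2\le C\big(R^2+N(R)\big)\quad\text{whenever}\quad t\le c\int_1^R\frac{r^3\,dr}{(r^2+N(r))^2}.
\]
In particular, if $N(R)\le MR^2$ for all $R\ge1$, then $\|u(t)\|^2_{L^2_{uloc}}\le C(1+M)e^{C(1+M)^2t}$.
\end{theorem}

The known estimate at scale $R$ in $\R^3$, see \cite{LR,JS,BT}, controls the energy for a time of order $\min\{R^2,R^4/N(R)^2\}$. The point of Theorem \ref{t.growth} is that the times $R^4/(R^2+N(R))^2$ attached to the dyadic scales \emph{add up}. As long as the energy at a scale $r$ is under control, the energy at a scale $R\gg r$ hardly moves: during one time step it grows by a factor of at most $1+(r/R)^{1/4}$. These factors have a bounded product. Estimating the speed of energy transport by the energy at a smaller scale is reminiscent of the work of Fritz and Dobrushin \cite{FD} on infinite particle systems, where dimension two is also the borderline.

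The boundary enters through the harmonic pressure. We use a form of Ukai's formula \cite{U} which expresses $\ph$ through the wall stress of a solution of the heat equation. This pressure sees the velocity only through its norms on flat plates. Such a plate of width $R$ meets about $(R/r)^2$ cubes of side $r$, rather than $(R/r)^3$, and this yields the same gain $(r/R)^{1/4}$. To deduce Theorem \ref{t.pert} we follow the splitting strategy of Calder\'on \cite{C} and \cite{LR,KS,MMP,KT}. The difference is that the large part of the splitting has infinite energy and is carried by a thin set.

We are not able to remove \eqref{e.hyp}, and global existence for arbitrary data in $L^2_{uloc,\sigma}$ is neither proved nor disproved here. Heuristically, a vortex ring of energy $N$ and size $\sqrt\tau$ lives for a time $\tau$ and travels a distance $N^{1/2}\tau^{1/4}$. This suggests that the Dini condition is the limit of energy methods, but we do not prove it. What we can show is that any improvement based only on balls centered at the origin would settle the open problem in the whole space.

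\begin{proposition}\label{p.red}
Let $T>0$. Suppose that every $u_0\in L^2_{uloc,\sigma}(\R^3_+)$ with $\int_{B(0,R)}|u_0|^2=O(\log R)$ as $R\to\infty$ has a local energy weak solution on $[0,T]$. Then so does every datum in $L^2_{uloc,\sigma}(\R^3)$.
\end{proposition}

\subsection{Notations}

We write $x=(x',x_3)$, $\Lambda=(-\Delta')^{1/2}$, and $\Gamma_t$ for the heat kernel of $\R^3$. For $R\ge1$ we use cubes, squares and plates:
\[
Q_R=(-R,R)^3,\qquad D_R=(-R,R)^2,\qquad P_R=D_R\times(-1,1).
\]
Given a time interval $I$ and one of these sets $U$, we put
\[
\|g\|_{s,m,U}=\sup_y\|g\|_{L^s(I;L^m(y+U))},\qquad [g]_{s,m,U}=\sup_y\|g-(g)_{y+U}\|_{L^s(I;L^m(y+U))}.
\]
Here $(g)_{y+U}$ is the spatial mean, and the supremum is over all translations. Convolution in space with an $L^1$ kernel is bounded for $\|\cdot\|_{s,m,U}$. For time-independent $g$ we write $\|g\|_{m,U}$. We fix a mirror invariant $\phi\in C_c^\infty(Q_2)$ with $0\le\phi\le1$ and $\phi=1$ on $Q_1$, and set $\phi_{y,R}=\phi((\cdot-y)/R)$. Finally, $\omega_\rho$ is a standard radial mollifier supported in $B(0,\rho)$.

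The proofs are written for $\Omega=\R^3_+$. For $\Omega=\R^3$, drop the mirror invariance and every term containing $\ph$, and take $b=a$, $f=0$ in Lemma \ref{l.flow}(c).

\subsection{Overview of the paper}

Section \ref{s.pressure} contains the linear estimates for the pressure. The induction on scales is carried out in Section \ref{s.prop}. In Section \ref{s.small} we show that smallness away from a set persists for a short time. Section \ref{s.local} deals with local existence and continuation, and Section \ref{s.global} completes the proofs. The appendix collects facts on thin sets, solenoidal cut-offs and regular flows.

\section{Pressure estimates}\label{s.pressure}

In this section $I=[t_0,t_0+\tau]$. We state three propositions and then prove them.

\begin{proposition}[Helmholtz pressure]\label{p.helm}
Let $1<m<\infty$, $1\le s\le\infty$ and $R\ge1$. Then
\begin{align}
\|\Pi F-(\Pi F)_{y+Q_R}\|_{L^s(I;L^m(y+Q_R))}&\le C_m\sum_{\eta\in\Z^3}\langle\eta\rangle^{-4}\|F\|_{L^s(I;L^m(y+R\eta+Q_R))},\label{e.H1}\\
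\|\nabla\Pi F\|_{s,m,P_R}+\|\PP\dv F\|_{s,m,P_R}&\le C_m\big\||F|+|\nabla F|\big\|_{s,m,P_R}.\label{e.H2}
\end{align}
\end{proposition}

The normal derivative at the wall of the Dirichlet heat flow issued from $g$ is, at time $\theta$,
\[
W_\theta g(x')=\int_{\R^3_+}\frac{z_3}{\theta}\,\Gamma_\theta(x'-z',z_3)\,g(z)\,dz .
\]
For a vector field $\sigma$ on $\R^2$, put $\ell(\sigma)=\Lambda^{-1}\nabla'\cdot\sigma'-\sigma_3$ and
\[
\cK\sigma(x)=e^{-x_3\Lambda}\ell(\sigma)=-\frac1{2\pi}\int_{\R^2}\frac{(x-z)\cdot\sigma(z')}{|x-z|^3}\,dz',\qquad z=(z',0).
\]
The kernel of $\nabla\cK$ is $O(|x-z|^{-3})$. Hence $\cK\sigma$ is defined up to a constant for every $\sigma\in L^1_{uloc}(\R^2)$.

\begin{proposition}[Representation of the harmonic pressure]\label{p.rep}
Let $w\in L^\infty(I;L^2_{uloc,\sigma})$ be weakly continuous in $L^2_{loc}$, with $\|\nabla w\|_{2,2,Q_1}<\infty$ and zero trace on the wall. Let $h$ be mirror invariant and divergence-free in $\R^3$. Assume that
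\[
\partial_tw-\Delta w+\nabla\ph=h\ \text{ in }I\times\R^3_+,\qquad \|h\|_{1,\frac98,Q_1}+\|\nabla\ph\|_{1,\frac98,Q_1}<\infty,
\]
and that $\sup_{x'}\int_I|\nabla\ph|\,dt\to0$ as $x_3\to\infty$. Then $\nabla\ph=\nabla\cK\sigma$, where
\begin{equation}\label{e.sigma}
\sigma(t)=W_{t-t_0}w(t_0)+\int_{t_0}^tW_{t-t'}h(t')\,dt' .
\end{equation}
\end{proposition}

\begin{proposition}[Estimates for the harmonic pressure]\label{p.est}
Let $\sigma$ be given by \eqref{e.sigma}, and let $\ph=\cK\sigma$.
\begin{enumerate}
\item[(a)] If $\tau\le1$ and $R\ge1$, then, with an absolute constant $C$,
\begin{equation}\label{e.harm}
[\ph]_{\frac87,2,Q_R}\le C\tau^{\frac18}\Big(R^{\frac12}\|w(t_0)\|_{2,P_R}+\|h\|_{\frac87,\frac43,P_R}\Big).
\end{equation}
\item[(b)] Let $Y=\|w(t_0)\|_{2,Q_1}+\|h\|_{\frac32,\frac98,Q_1}$, and let $(s,I')$ be $(1,I)$ or $(\frac32,[t_0+\delta,t_0+\tau])$ with $\delta>0$. Then, with $C=C(\tau,\delta)$,
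\begin{align}
\|\nabla\ph\|_{L^s(I';L^{9/8}(y+Q_1))}&\le CY&&\text{for all }y,\label{e.grad}\\
\|\nabla\ph\|_{L^s(I';L^\infty(y+Q_2))}&\le CY/|y_3|&&\text{if }|y_3|\ge4.\label{e.far}
\end{align}
For almost every $t$, $\nabla\ph(x,t)\to0$ as $x_3\to\infty$, locally uniformly in $x'$.
\end{enumerate}
\end{proposition}

\subsection{The Helmholtz pressure: proof of Proposition \ref{p.helm}}

The part of $F$ supported in $y+Q_{2R}$ is handled by the Calder\'on-Zygmund theorem. The pressure generated by the rest has a gradient bounded on $y+Q_R$ by $C\int_{z\notin y+Q_{2R}}|z-y|^{-4}|F(z)|\,dz$. H\"older's inequality on cubes of side $R$ now gives \eqref{e.H1}.

In \eqref{e.Pi}, the first operator acting on $\dv F$ is bounded on $L^m$ and has its kernel supported in the unit ball. The second kernel is integrable. This gives \eqref{e.H2}. \qed

\subsection{The representation formula: proof of Proposition \ref{p.rep}}

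The kernel of $W_\theta$ is the product of the two-dimensional heat kernel and of $k_\theta(z_3)=z_3\theta^{-1}(4\pi\theta)^{-1/2}e^{-z_3^2/4\theta}$. For $\theta\le1$ we have $\sum_{n\ge0}\|k_\theta\|_{L^{m'}(n,n+1)}\le C\theta^{-\frac12-\frac1{2m}}$. Minkowski's inequality in $z'$ and H\"older's inequality in $z_3$ therefore give
\begin{equation}\label{e.W}
\|W_\theta g\|_{s,m,D_R}+\theta^{\frac12}\|\nabla'W_\theta g\|_{s,m,D_R}\le C\theta^{-\frac12-\frac1{2m}}\|g\|_{s,m,P_R}.
\end{equation}
For $\theta\le\tau$ the same holds with $C=C(\tau)$. The singularity in $\theta$ is integrable when $m>1$, so \eqref{e.sigma} makes sense. Taking the divergence of the equation shows that $\ph$ is harmonic.

\smallskip
\noindent\emph{Step 1: non-zero horizontal frequencies.} Convolve all functions in $x'$ with a Schwartz function whose Fourier transform has compact support in $\R^2\setminus\{0\}$. We keep the same notation. The operators $\nabla'$ and $\Lambda^{\pm1}$ now act as convolutions with Schwartz functions. The identities below are understood after integration against a test function of time.

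Normalize the pressure by $\ph=-\Lambda^{-2}\nabla'\cdot\nabla'\ph$. It is harmonic and bounded on $\{x_3\ge\delta\}$ for each $\delta>0$, so it is the Poisson integral of its trace on $\{x_3=\delta\}$. Hence
\begin{equation}\label{e.null}
\partial_3\ph=-\Lambda\ph,\qquad\text{that is,}\qquad\ell(\nabla\ph)=0 .
\end{equation}
Since $\nabla\ph$ is integrable in $x_3$ near $0$, both $\ph$ and $\partial_3\ph$ extend continuously to the wall.

By the equation, $\partial_3^2w$ is integrable in $x_3$ up to the wall, so $g=\partial_3w|_{x_3=0}$ is well defined. The field $w$ solves the Dirichlet heat equation with source $h-\nabla\ph$. Duhamel's formula holds, by odd reflection and uniqueness among tempered solutions. Together with \eqref{e.W}, it gives
\[
g(t)=\sigma(t)-\int_{t_0}^tW_{t-t'}\nabla\ph(t')\,dt' .
\]
The operator $\ell$ commutes with $W_\theta$, so \eqref{e.null} implies $\ell(g)=\ell(\sigma)$.

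Next, $\partial_3w_3=-\nabla'\cdot w'$ gives $g_3=0$ and $\partial_3^2w_3|_{x_3=0}=-\nabla'\cdot g'$. Moreover $h_3$ is odd and $\partial_3h_3=-\nabla'\cdot h'$, so $h_3$ is continuous and vanishes on the wall. The third component of the equation at $x_3=0$ thus reads $\partial_3\ph=-\nabla'\cdot g'$. By \eqref{e.null},
\[
\ph|_{x_3=0}=\Lambda^{-1}\nabla'\cdot g'=\ell(g)=\ell(\sigma).
\]
Therefore $\ph=\cK\sigma$ for the convolved functions.

\smallskip
\noindent\emph{Step 2: the zero frequency.} Return to the original functions, and integrate $\nabla\ph-\nabla\cK\sigma$ against a test function of time. The result is harmonic, is bounded for $x_3\ge1$, and tends to zero as $x_3\to\infty$. By Step 1 its horizontal spectrum is contained in $\{0\}$. Being bounded, it is independent of $x'$. It is then affine in $x_3$, and so it vanishes. \qed

\subsection{The harmonic pressure: proof of Proposition \ref{p.est}}

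Write $\sigma=\sigma_0+\sigma_1$ for the two terms in \eqref{e.sigma}.

\smallskip
\noindent\emph{Proof of (a).} Use \eqref{e.W} with $m=2$ and H\"older's inequality on $D_R$ for $\sigma_0$. Use \eqref{e.W} with $m=\frac43$ and Minkowski's inequality in time for $\sigma_1$. We obtain
\begin{align*}
\|\sigma_0\|_{\frac87,\frac43,D_R}&\le CR^{\frac12}\|\theta^{-\frac34}\|_{L^{8/7}(0,\tau)}\|w(t_0)\|_{2,P_R},\\
\|\sigma_1\|_{\frac87,\frac43,D_R}&\le C\|\theta^{-\frac78}\|_{L^1(0,\tau)}\|h\|_{\frac87,\frac43,P_R}.
\end{align*}
Both norms in $\theta$ equal $C\tau^{1/8}$. It remains to show that $[\cK\sigma]_{s,2,Q_R}\le C\|\sigma\|_{s,\frac43,D_R}$.

Fix $y$, and let $\sigma_{near}$ be the restriction of $\sigma$ to $y'+D_{2R}$. Plancherel's theorem and the Sobolev embedding give
\[
\|\cK\sigma_{near}\|_{L^2(\R^3_+)}\le C\|\sigma_{near}\|_{\dot H^{-1/2}(\R^2)}\le C\|\sigma_{near}\|_{L^{4/3}(\R^2)} .
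\]
On the whole column above $y'+D_R$ we have
\[
|\nabla\cK(\sigma-\sigma_{near})|\le CR^{-\frac52}\sum_{\eta\in\Z^2}\langle\eta\rangle^{-3}\|\sigma\|_{L^{4/3}(y'+R\eta+D_R)} .
\]
Poincar\'e's inequality in $L^2(y+Q_R)$ costs a factor $R^{5/2}$. Taking the norm in time proves the claim.

\smallskip
\noindent\emph{Proof of (b).} Interpolating the two bounds in \eqref{e.W} with $m=2$, we get
\[
\|\sigma_0(t)\|_{W^{1/9,9/8}(y'+D_1)}\le C(t-t_0)^{-\frac34-\frac1{18}}Y .
\]
The right side is integrable in time. Next, $\sigma_1=\partial_3H|_{x_3=0}$, where $H$ solves the Dirichlet heat equation with source $h$ and zero datum. Extend $H$ and its source as odd functions. Young's inequality bounds $H$ and $\nabla H$ in the norm $\|\cdot\|_{\frac32,\frac98,Q_1}$ by $CY$. Maximal regularity for the heat equation, applied to $\phi_{y,1}H$, gives the same bound for $\nabla^2H$. By the trace theorem, we conclude that
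\[
\sup_{y'}\|\sigma\|_{L^s(I';W^{1/9,9/8}(y'+D_1))}\le CY .
\]

The operator $\cK$ is a combination of Riesz transforms followed by the Poisson extension. So $\nabla\cK$ maps $W^{1/9,9/8}(\R^2)$ into $L^{9/8}(\R^3_+)$. Apply this to a smooth localization of $\sigma$ near $y'$, and use the kernel bound $|x-z|^{-3}$ for the rest. This proves \eqref{e.grad}. The same kernel bound gives \eqref{e.far}. Finally, $\int\langle z'\rangle^{-3}|\sigma(z',t)|\,dz'<\infty$ for almost every $t$, and the last assertion follows by dominated convergence. \qed

\section{Properties of weak solutions}\label{s.prop}

Throughout this section, $(u,p)$ is a local energy weak solution on $[0,T]$.

\subsection{Subtracting a background}

A \emph{background} with constant $K\ge0$, on a compact time interval, is a mirror invariant divergence-free field $b$ with the following properties. It vanishes for $|x_3|\le1$. The fields $b$, $\partial_tb$ and all their spatial derivatives are bounded and continuous. Finally,
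\begin{equation}\label{e.back}
|b|+|\nabla b|\le K,\qquad|f|\le K\langle x_3\rangle^{-2},\qquad\text{where }f:=-\big(\partial_tb-\Delta b+\PP\dv(b\otimes b)\big).
\end{equation}
The choice $b=0$, $K=0$ is allowed. In $\R^3$, the vanishing condition is replaced by $f=0$. We put
\[
w=u-b,\qquad F=w\otimes w+b\otimes w+w\otimes b,\qquad q=p-\Pi(b\otimes b)=\Pi F+\ph .
\]
Then $w$ vanishes on the wall, and
\begin{equation}\label{e.w}
\partial_tw-\Delta w+\nabla\ph=h:=f-\PP\dv F .
\end{equation}

On a time interval $I$, the local energy of $w$ is
\[
E(U)=\sup_y\Big(\sup_{t\in I}\int_{y+U}|w(t)|^2+\int_I\int_{y+U}|\nabla w|^2\Big).
\]
On a unit cube, $\|w\|_{L^4}^4\le C\|w\|_{L^2}\|w\|_{H^1}^3$. Sum this over a covering of $U$ with bounded overlap, and use $\sum a_j^{3/2}\le(\sum a_j)^{3/2}$. For $|I|\le1$ we obtain
\begin{equation}\label{e.GN}
\|w\|_{\frac83,4,U}\le CE(Q_1)^{\frac18}E(U)^{\frac38},\qquad U=Q_R\text{ or }P_R .
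\end{equation}
We also use the usual bound $\|w\|_{6,\frac{18}7,Q_1}+\|w\|_{\frac{10}3,\frac{10}3,Q_1}\le CE(Q_1)^{1/2}$.

\begin{proposition}\label{p.pressure}
On every interval $I=[t_0,t_1]\subset[0,T]$ on which $b$ is defined, we have $\nabla\ph=\nabla\cK\sigma$, with $\sigma$ given by \eqref{e.sigma} and \eqref{e.w}.

In particular, take $b=0$ and $I=[0,T]$. Then $[p]_{\frac87,2,Q_1}$, $\|\nabla p\|_{1,\frac98,Q_1}$, the pressure norm in Definition \ref{d.sol}(i) and the constant $CY$ in \eqref{e.far} are bounded in terms of $T$, $\delta$ and $E(Q_1)$.
\end{proposition}

\begin{proof}
By \eqref{e.H2} and the preceding inequalities, $\|h\|_{\frac32,\frac98,Q_1}$ and $\|h\|_{\frac87,\frac43,Q_1}$ are bounded in terms of $T$, $K$ and $E(Q_1)$. If $t_0>0$, Proposition \ref{p.rep} applies, by (i), (v) and \eqref{e.H2}. If $t_0=0$, apply it from a time $t'>0$ and let $t'\to0$. For each $t>0$, $W_{t-t'}w(t')\to W_tw(0)$ pointwise and boundedly, by (iii). The integral term converges by \eqref{e.W}. The bounds follow from Propositions \ref{p.helm} and \ref{p.est}.
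\end{proof}

We call $t_0\in[0,T)$ a \emph{good time} if
\[
\lim_{\ep\to0}\frac1\ep\int_{t_0}^{t_0+\ep}\|u(t)-u(t_0)\|^2_{L^2(B(0,n))}\,dt=0\quad\text{for every }n.
\]
Almost every time is good, and so is $0$. Multiply the test function in (iv) by a cut-off in time which rises on $[t_0,t_0+\ep]$, and let $\ep\to0$. This shows that the local energy inequality holds starting from any good time, with the additional term $\int(\phi|u|^2)(t_0)$ on the right. For $t_0=0$ the pressure term is integrable by Proposition \ref{p.pressure}. By mirror invariance, the integrals may be taken over $\R^3$.

Combine this inequality with the equation of $u$ tested against $\phi_{y,R}\,b$, and with the equation of $b$. For every good $t_0$ and every $t>t_0$ we obtain
\begin{equation}\label{e.LEI}
\int\phi_{y,R}|w(t)|^2+2\int_{t_0}^t\!\!\int\phi_{y,R}|\nabla w|^2\le\int\phi_{y,R}|w(t_0)|^2+\int_{t_0}^t\!\!\int Z_{y,R},
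\end{equation}
where
\begin{align*}
Z_{y,R}={}&|w|^2\Delta\phi_{y,R}+\big(|w|^2(w+b)+2(q-(q)_{y+Q_{2R}})\,w\big)\cdot\nabla\phi_{y,R}\\
&+2\phi_{y,R}\,(f-w\cdot\nabla b)\cdot w .
\end{align*}

\subsection{Almost conservation of the energy at large scales}

We define
\[
\cN_R(t)=R^2+\sup_y\int\phi_{y,R}|w(t)|^2 .
\]

\begin{lemma}\label{l.step}
There are absolute constants $c_0\in(0,1)$ and $C_0$ such that the following holds. Let $t_0$ be a good time, let $r\ge1$, and let $I=[t_0,t_0+\tau]\subset[0,T]$ with
\begin{equation}\label{e.tau}
\tau\le\frac{c_0}{(1+K)^4}\,\frac{r^4}{\cN_r(t_0)^2}.
\end{equation}
Then, for all $R\ge r$ and all $t\in I$,
\[
E(Q_R)\le4\cN_R(t_0),\qquad\cN_R(t)\le\Big(1+C_0K\tau+(r/R)^{\frac14}\Big)\cN_R(t_0).
\]
\end{lemma}

\begin{proof}
Since $\cN_r\ge r^2$, we have $\tau\le1$, $K\tau^{3/8}\le1$ and $K\tau\le c_0$. Put
\[
\cE_R=R^2+E(Q_R),\qquad\Phi_R(t)=\sup_y\int_{t_0}^t\!\!\int|Z_{y,R}| .
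\]
By \eqref{e.LEI},
\begin{equation}\label{e.basic}
\cN_R(t)\le\cN_R(t_0)+\Phi_R(t),\qquad\cE_R\le2\cN_R(t_0)+2\Phi_R(t_0+\tau).
\end{equation}

\smallskip
\noindent\emph{Step 1: the pressure.} Covering by translates of $Q_r$ gives
\[
E(Q_1)\le\cE_r,\qquad E(Q_R)\le C(R/r)^3\cE_r,\qquad E(P_R)\le C(R/r)^2\cE_r .
\]
We also have $E(P_R)\le E(Q_R)\le\cE_R$. Let $X=(R/r)^{3/4}\cE_r^{1/2}\cE_R^{1/2}$. Then
\begin{equation}\label{e.X}
E(Q_1)^{\frac14}E(Q_R)^{\frac34}\le CX,\qquad E(Q_1)^{\frac18}E(P_R)^{\frac78}\le CX,\qquad R^{\frac32}\le R^{\frac12}\cE_R^{\frac12}\le X .
\end{equation}
In the first inequality we used the covering bound for $E(Q_R)^{1/4}$, and in the second the one for $E(P_R)^{3/8}$.

By \eqref{e.GN}, \eqref{e.X} and H\"older's inequality in time,
\begin{equation}\label{e.quad}
\big\||w|^2+K|w|\big\|_{\frac87,2,Q_R}\le C\tau^{\frac18}E(Q_1)^{\frac14}E(Q_R)^{\frac34}+K\tau^{\frac78}\cE_R^{\frac12}\le C\tau^{\frac18}X .
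\end{equation}
Since $|F|+|\nabla F|\le C(|w|+K)(|w|+|\nabla w|)$, the estimates \eqref{e.H2}, \eqref{e.GN} and \eqref{e.X} give
\[
\|h\|_{\frac87,\frac43,P_R}\le CE(Q_1)^{\frac18}E(P_R)^{\frac78}+CK\tau^{\frac38}R^{\frac12}\cE_R^{\frac12}+CK\tau^{\frac78}R^{\frac32}\le CX .
\]
Now apply \eqref{e.H1} to $\Pi F$, and apply Proposition \ref{p.pressure} and \eqref{e.harm} to $\ph$. We get
\begin{equation}\label{e.q}
[q]_{\frac87,2,Q_{2R}}\le C\tau^{\frac18}X .
\end{equation}

\smallskip
\noindent\emph{Step 2: the flux.} We pair \eqref{e.quad} and \eqref{e.q} with $\|w\|_{8,2,Q_{2R}}\le C\tau^{1/8}\cE_R^{1/2}$. The terms of $Z_{y,R}$ containing $\nabla\phi_{y,R}$ then contribute at most $CR^{-1}\tau^{1/4}X\cE_R^{1/2}$ to $\Phi_R$. The term containing $\Delta\phi_{y,R}$ contributes $C\tau R^{-2}\cE_R$, which obeys the same bound. By \eqref{e.back}, $\|f(t)\|_{2,Q_{2R}}\le CKR$, so the last term contributes at most $CK\tau\cE_R$. Altogether,
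\begin{equation}\label{e.flux}
\Phi_R(t_0+\tau)\le C\Big(K\tau+\Big(\frac rR\Big)^{\frac14}\frac{\tau^{\frac14}\cE_r^{\frac12}}{r}\Big)\cE_R .
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.} The quantities $\cE_R$ are finite by Definition \ref{d.sol}. The estimates above show that $\int|Z_{y,r}|\,dx$ is bounded in $L^{8/7}(I)$ uniformly in $y$. Hence $\Phi_r$ is continuous, and $\Phi_r(t_0)=0$.

Suppose that $\Phi_r(t)\le\cN_r(t_0)$ for some $t\in I$. Apply \eqref{e.basic} and \eqref{e.flux} on $[t_0,t]$ with $R=r$. We get $\cE_r\le4\cN_r(t_0)$ on that interval, and then, by \eqref{e.tau},
\[
\Phi_r(t)\le Cc_0^{1/4}\cN_r(t_0)\le\tfrac12\cN_r(t_0)
\]
if $c_0$ is small. By continuity, $\cE_r\le4\cN_r(t_0)$ on all of $I$.

For $R\ge r$, \eqref{e.flux} now becomes
\[
\Phi_R(t_0+\tau)\le C\big(K\tau+c_0^{1/4}(r/R)^{1/4}\big)\cE_R\le\tfrac14\cE_R .
\]
Both assertions follow from \eqref{e.basic}, after decreasing $c_0$ once more.
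\end{proof}

\subsection{Induction on scales}

\begin{proposition}\label{p.iter}
Let $t_0$ be a good time and let $b$ be a background on $[t_0,T]$. Put $\kappa=e^{C_0KT+7}$ and
\[
\tau_j=\frac{c_0}{(1+K)^4\kappa^2}\,\frac{2^{4j}}{\cN_{2^j}(t_0)^2},\qquad j\ge0.
\]
Then, for every $k\ge0$,
\[
\cN_{2^k}(t)\le\kappa\,\cN_{2^k}(t_0)\qquad\text{for all }t\in[t_0,T]\text{ with }t-t_0\le\frac12\sum_{j=0}^k\tau_j .
\]
\end{proposition}

\begin{proof}
Choose good times $t_1,t_2,\dots$ with $\frac12\tau_j\le t_{j+1}-t_j\le\tau_j$. If $t_j+\tau_j\ge T$, put $t_{j+1}=T$ instead and stop. We claim that, for all $k\ge j$ and all $t\in[t_0,t_{j+1}]$,
\[
\cN_{2^k}(t)\le\exp\Big(C_0K(t_{j+1}-t_0)+\sum_{i=0}^j2^{(i-k)/4}\Big)\cN_{2^k}(t_0).
\]
The exponential is at most $\kappa$, because $\sum_{i\ge0}2^{-i/4}<7$.

We argue by induction on $j$. We have $\cN_{2^j}(t_j)\le\kappa\cN_{2^j}(t_0)$: this is trivial for $j=0$, and otherwise it is the case $k=j$ of the previous step. So \eqref{e.tau} holds on $[t_j,t_{j+1}]$ with $r=2^j$. Lemma \ref{l.step} with $R=2^k$ then gives the claim for $j$. The proposition follows by taking $j=k$, or the last index if the construction stops earlier.
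\end{proof}

\begin{proof}[Proof of Theorem \ref{t.growth}]
Take $b=0$, $K=0$ and $t_0=0$, so that $\kappa=e^7$. The quantity $\cN_R(0)$ is comparable to $R^2+N(R)$, and $N(R)\le N(2R)\le CN(R)$. Thus, for $2^{k-1}<R\le2^k$, the sum $\sum_{j\le k}\tau_j$ dominates a fixed multiple of the integral in the statement. If $N(R)\le MR^2$, the integral is at least $(1+M)^{-2}\log R$, and we choose $R=\exp(c^{-1}(1+M)^2t)$.
\end{proof}

\section{Smallness away from a thin set}\label{s.small}

We use the following form of the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}; see \cite[Lemma 2.2]{ESS}. There are absolute constants $\ep_*$ and $C_k$ such that, if $(u,p)$ is a suitable weak solution in $(t-\varrho^2,t)\times B(y,\varrho)$ and
\begin{equation}\label{e.CKN}
\varrho^{-2}\int_{t-\varrho^2}^t\int_{B(y,\varrho)}\big(|u|^3+|p|^{\frac32}\big)<\ep_*,
\end{equation}
then, for each $k\ge0$, $\nabla^ku$ is H\"older continuous and bounded by $C_k\varrho^{-k-1}$ in $[t-\varrho^2/4,t]\times\overline B(y,\varrho/2)$.

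The next proposition plays the role of the decay theorem \cite[Theorem 2]{MMP}.

\begin{proposition}\label{p.small}
Let $b$ be a background on $[0,T]$ and let $A>0$. There are $T_1\in(0,T)$ and $A_1$, depending only on $K$, $T$ and $A$, with the following properties. Let $(u,p)$ be a solution on $[0,T']$ with $\|u_0\|_{L^2_{uloc}}\le A$, and let $w=u-b$.
\begin{enumerate}
\item[(a)] We have $E(Q_1)\le A_1$ on $[0,\min\{T_1,T'\}]$.
\item[(b)] For every $\delta>0$ there is $\ep=\ep(\delta,b,T,A)>0$ such that the following holds. Suppose that $T'\ge T_1$, that $S$ is a thin set containing $\{x_3=0\}$, and that $\|w(0)\|_{L^2(B(y,1))}\le\ep$ for all $y\notin S$. Then there is $L$ such that, for $t\in[T_1/2,T_1]$, the field $w(t)$ is smooth near $\R^3\setminus S_L$, all its derivatives are bounded on $\R^3\setminus S_L$, and $|w(t)|\le\delta$ there.
\end{enumerate}
\end{proposition}

\begin{proof}
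Part (a) is Lemma \ref{l.step} with $r=R=1$, with $A_1=C(1+A+K)^2$ and any sufficiently small $T_1\le1$. We prove (b).

\smallskip
\noindent\emph{Step 1: the local energy.} For a bounded function $g$ of $y$, write
\[
\operatorname{Lim}g=\lim_{L\to\infty}\ \sup_{y\notin S_L}g(y).
\]
This quantity is unchanged if $y$ is shifted by a fixed vector. Let $I=[0,T_1]$ and
\[
e=\operatorname{Lim}\Big(\sup_{t\in I}\int_{y+Q_1}|w(t)|^2+\int_I\int_{y+Q_1}|\nabla w|^2\Big)\le A_1 .
\]
By \eqref{e.H1} and dominated convergence in the sum over $\eta$,
\begin{equation}\label{e.Lim}
\operatorname{Lim}\|\Pi F-(\Pi F)_{y+Q_2}\|_{L^s(I;L^m(y+Q_2))}\le C\operatorname{Lim}\|F\|_{L^s(I;L^m(y+Q_1))}.
\end{equation}
The Gagliardo-Nirenberg inequality on $y+Q_1$ gives
\[
\operatorname{Lim}\big\||w|^2+K|w|\big\|_{L^1(I;L^2(y+Q_1))}\le C\big(T_1^{\frac14}e+KT_1e^{\frac12}\big).
\]
We now apply $\operatorname{Lim}$ to \eqref{e.LEI} with $R=1$ and $t_0=0$. Since $|y_3|\ge L$ outside $S_L$, the contributions of $f$ and $\ph$ disappear, by \eqref{e.back} and \eqref{e.far}. Using \eqref{e.Lim} with $(s,m)=(1,2)$, we find
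\[
e\le C\ep^2+C\big(T_1+KT_1+T_1^{\frac14}A_1^{\frac12}\big)e .
\]
Decrease $T_1$, depending only on $K$ and $A$, so that the last term can be absorbed. Then $e\le C\ep^2$.

\smallskip
\noindent\emph{Step 2: regularity.} Let $\ep\le1$. By Step 1, by \eqref{e.Lim} with $s=m=\frac32$, and by \eqref{e.far} with $s=\frac32$,
\[
\operatorname{Lim}\int_{T_1/4}^{T_1}\int_{y+Q_2}\Big(|w|^3+|q-(q)_{y+Q_2}|^{\frac32}\Big)\le C_K\,\ep^{\frac32}.
\]
Recall that $u=w+b$ and $p=q+\Pi(b\otimes b)$, where $b$ and $\nabla\Pi(b\otimes b)$ are bounded. Let $t\in[T_1/2,T_1]$ and $\varrho^2\le T_1/4$, and let $y$ be far enough from $S$. After subtracting a function of time from $p$, the left side of \eqref{e.CKN} is at most
\[
C_b\,\varrho^3+C_K\,\varrho^{-2}\ep^{\frac32}.
\]
We first fix $\varrho$, and then take $\ep$ so small that \eqref{e.CKN} holds.

All derivatives of $w(t)$ are then bounded far from $S$, by constants depending only on $b$, $\varrho$ and the order of the derivative. On a unit cube we have $\|w\|_{L^\infty}\le C\|w\|_{L^2}^{2/5}\|w\|_{W^{1,\infty}}^{3/5}$. Since $e\le C\ep^2$, a further reduction of $\ep$ gives $|w(t)|\le\delta$ outside $S_L$ for large $L$.
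\end{proof}

\section{Local existence and continuation}\label{s.local}

Local existence is due to \cite{LR} in $\R^3$ and to \cite[Proposition 5.1]{MMP} in $\R^3_+$. We include a short proof, since we need condition (v).

\begin{lemma}\label{l.compact}
Let $(u^n,p^n)$ be solutions on $[0,T]$ whose local energies $E(Q_1)$, with $b=0$, are uniformly bounded. Assume that their data converge to $u_0$ in $L^2_{loc}(\overline\Omega)$. Then a subsequence converges to a solution on $[0,T]$ with datum $u_0$.
\end{lemma}

\begin{proof}
Normalize $p^n$ to have mean zero on $Q_1$. By Proposition \ref{p.pressure}, $p^n$ is bounded in $L^{8/7}(0,T;L^2_{loc})$. It is also bounded in $L^{3/2}(\delta,T;W^{1,9/8}_{loc})$, and hence in $L^{3/2}(\delta,T;L^{3/2}_{loc})$. Therefore $\partial_tu^n$ is bounded in $L^{8/7}(0,T;H^{-1}(U))$ for every bounded open set $U\subset\Omega$.

By the Aubin-Lions and Arzel\`a-Ascoli lemmas and interpolation, a subsequence of $u^n$ converges to some $u$ strongly in $L^3(0,T;L^3_{loc})$ and in $L^8(0,T;L^2_{loc})$, and weakly in $L^2_{loc}$ uniformly in time. We may assume that $\nabla u^n$ and $p^n$ converge weakly in the spaces above. Properties (i), (ii) and (iv) pass to the limit, and so does the local energy inequality starting from time $0$. The latter, together with weak continuity, gives (iii).

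Finally, $\nabla\Pi(u^n\otimes u^n)\to\nabla\Pi(u\otimes u)$ in the sense of distributions, because the last kernel in \eqref{e.Pi} is integrable. The uniform bound \eqref{e.far} therefore passes to the limit, and it gives (v).
\end{proof}

\begin{proposition}\label{p.local}
Let $u_0\in L^2_{uloc,\sigma}(\Omega)$.
\begin{enumerate}
\item[(a)] There is a solution with datum $u_0$ on $[0,T_0]$, where $T_0=c(1+\|u_0\|_{L^2_{uloc}})^{-4}$ and $c>0$ is absolute.
\item[(b)] Every solution extends to some interval $[0,T_*)$, in the sense that the extension is a solution on $[0,T']$ for all $T'<T_*$, in such a way that either $T_*=\infty$ or $\limsup_{t\uparrow T_*}\|u(t)\|_{L^2_{uloc}}=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We start from the classical finite energy theory. For every datum in $L^2_\sigma(\Omega)$, Leray's approximation and the maximal regularity of the Stokes system \cite{GS} give a global Leray-Hopf solution. It satisfies (iv), and $\nabla p\in L^{3/2}(\delta,T;L^{9/8}(\Omega)+L^2(\Omega))$ for all $0<\delta<T$; see \cite{CKN,GS,FKS}. The harmonic field $\nabla\ph$ lies in the same space, so (v) holds by the mean value property. This is thus a solution in the sense of Definition \ref{d.sol}.

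Apply this to the compactly supported data $u_0^n$ of Lemma \ref{l.approx}. Lemma \ref{l.step}, with $b=0$ and $r=R=1$, gives uniform bounds on $[0,T_0]$. We conclude by Lemma \ref{l.compact}.

(b) Given a solution on $[0,T]$, continue it by the solution that (a) provides for the datum $u(T)$. By Proposition \ref{p.pressure}, both normalized pressures belong to $L^{8/7}_tL^2_{loc}$ up to the junction. The second piece satisfies the local energy inequality from its initial time. Hence the glued pair satisfies (ii), (iii) and (iv).

By Proposition \ref{p.pressure} and \eqref{e.far}, the glued pair also satisfies the hypotheses of Proposition \ref{p.rep} on the whole interval. Proposition \ref{p.est}(b), \eqref{e.H2} and the embedding $W^{1,9/8}_{loc}\subset L^{3/2}_{loc}$ then give (i) and (v) across the junction.

Repeat this construction. If the junction times $T_n$ have a finite limit, then $T_{n+1}-T_n\to0$, and so $\|u(T_n)\|_{L^2_{uloc}}\to\infty$.
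\end{proof}

\section{Global existence}\label{s.global}

\begin{proof}[Proof of Theorem \ref{t.pert}]
By Proposition \ref{p.local}, it suffices to rule out a solution on $[0,T_*)$, with $T_*\le T$, whose $L^2_{uloc}$ norm is unbounded as $t\uparrow T_*$. Suppose that $u$ is such a solution.

\smallskip
\noindent\emph{Step 1: smallness at a positive time.} Let $b$ be the background associated with $a$ by Lemma \ref{l.flow}(c), and let $\delta_0$ be the stability threshold of $a$ given by Lemma \ref{l.flow}(a). Put $\delta=\delta_0/C_1$, where $C_1$ is the absolute constant in \eqref{e.z} below. Let $T_1$, $A_1$ and $\ep$ be given by Proposition \ref{p.small}. Part (a) of that proposition shows that $T_*>T_1$.

Let $S$ be the union of the set \eqref{e.S0}, its mirror image and the slab $\{|x_3|\le3\}$. This set is thin by Lemma \ref{l.thin}. Since $b=a$ for $|x_3|\ge2$, Proposition \ref{p.small}(b) applies. Fix a good time $t_0\in[T_1/2,T_1]$, and put $v=u(t_0)-b(t_0)$. Outside $S_L$, the field $v$ is smooth with bounded derivatives, and $|v|\le\delta$.

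\smallskip
\noindent\emph{Step 2: a small solenoidal extension.} For $\rho\ge1$, the Cauchy-Schwarz inequality gives
\[
\|\omega_\rho*v\|_{L^\infty(\R^3)}\le\delta+C\big(A_1\,\rho^{-3}\nu_{S_L}(\rho)\big)^{\frac12}.
\]
By Lemma \ref{l.thin}, we can fix $\rho$ so that the right side is at most $2\delta$.

Let $\vartheta=\omega_\rho*\mathbf 1_{\R^3\setminus S_{L+2\rho}}$. Then $\vartheta=0$ on $S_{L+\rho}$, $\vartheta=1$ outside $S_{L+3\rho}$, and $|\nabla\vartheta|\le C/\rho$. With $\Psi=\Psi_\rho[v]$ as in \eqref{e.Psi}, define
\[
z=\omega_\rho*v+\dv(\vartheta\Psi)=\vartheta v+(1-\vartheta)\,\omega_\rho*v+\Psi\nabla\vartheta .
\]
This field is mirror invariant. It is divergence-free, because $\Psi$ is skew-symmetric. On the support of $\vartheta$, the matrix $\Psi$ depends only on the values of $v$ outside $S_L$. There it is smooth with bounded derivatives, and $|\Psi|\le C\rho\delta$. Hence $z\in C_b^\infty(\R^3)$, and
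\begin{equation}\label{e.z}
\|z\|_{L^\infty}\le C_1\delta=\delta_0,\qquad z=v\ \text{ outside }S':=S_{L+3\rho}.
\end{equation}

\smallskip
\noindent\emph{Step 3: a new background.} By Lemma \ref{l.flow}(a), there is a regular flow $\tilde a$ on $[t_0,T]$ with $\tilde a(t_0)=a(t_0)+z$. Let $\tilde b$ be the associated background, and let $\tilde w=u-\tilde b$. Outside $S'$ we have $b=a$ and $\tilde b=\tilde a$, so that $\tilde w(t_0)=v-z=0$.

Thus $\tilde w(t_0)$ belongs to $L^2_{uloc}$ and vanishes outside the thin set $S'$. The quantities $\cN_R$ built from $\tilde w$ therefore satisfy
\[
\cN_R(t_0)\le R^2+C'\nu_{S'}(R),\qquad R\ge1,
\]
for some finite $C'$. By Lemma \ref{l.thin}, $\sum_j2^{4j}\cN_{2^j}(t_0)^{-2}=\infty$.

Apply Proposition \ref{p.iter} to $\tilde w$ on $[t_0,T']$, for $T'<T_*$. The constant $\kappa$ stays bounded as $T'\uparrow T_*$. So there is an integer $k$, independent of $T'$, with $\frac12\sum_{j\le k}\tau_j\ge T$. Then $\cN_{2^k}(t)$ is bounded on $[t_0,T_*)$, and so is $\|u(t)\|_{L^2_{uloc}}$. This is a contradiction.
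\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $A=\|u_0\|_{L^2_{uloc}}$, and fix $T<\infty$. For $\rho\ge1$, the field $a_0=\omega_\rho*u_0$ is divergence-free, mirror invariant and in $C_b^\infty$. It satisfies $\|a_0\|_{L^\infty}\le CA$ and $\|\nabla a_0\|_{L^\infty}\le CA/\rho$. By Lemma \ref{l.flow}(b), we can fix $\rho$ so that $a_0$ generates a regular flow $a$ on $[0,T]$. Let $\ep=\ep(a,T,A)$ be given by Theorem \ref{t.pert}.

For $\ep'>0$, let $S$ be the union of $\{x_3=0\}$ and $\{\osc(u_0,\cdot)>\ep'\}$, and let $x\in\Omega\setminus S_{\rho+3}$. Comparing the means of $u_0$ along chains of overlapping unit balls, we find a constant vector $c$ with $\|u_0-c\|_{L^2(B(x,\rho+1))}\le C_\rho\ep'$. It follows that
\[
\|u_0-a_0\|_{L^2(B(x,1))}\le C'_\rho\,\ep'.
\]
Take $\ep'=\ep/C'_\rho$. The set \eqref{e.S0} is then contained in $S_{\rho+3}$, which is thin by \eqref{e.hyp} and Lemma \ref{l.thin}.

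By Theorem \ref{t.pert}, there is a solution on $[0,T]$ with datum $u_0$, and every solution with this datum extends to $[0,T]$. Applying this successively with $T=1,2,3,\dots$ gives a global extension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.red}]
Let $v_0\in L^2_{uloc,\sigma}(\R^3)$, and let $v_0^n$ be the approximations given by Lemma \ref{l.approx}. Put $y_n=(0,0,2+e^{n^4})$ and
\[
u_0=\sum_{n\ge1}v_0^n(\cdot-y_n)\quad\text{in }\R^3_+.
\]
The supports of the terms are disjoint and contained in $\R^3_+$, and the $n$-th term has energy $O(n^3)$. So $u_0\in L^2_{uloc,\sigma}(\R^3_+)$ and $\int_{B(0,R)}|u_0|^2=O(\log R)$.

Let $(u,p)$ be a solution on $[0,T]$ with this datum. Its translates by $y_n$ solve the equations in domains exhausting $\R^3$. They obey the uniform bounds of Proposition \ref{p.pressure}, and their data equal $v_0$ on $Q_n$. By \eqref{e.far}, $\nabla\ph(\cdot+y_n)\to0$ locally. The proof of Lemma \ref{l.compact} now yields a solution in $\R^3$ with datum $v_0$.
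\end{proof}

\appendix

\section{Auxiliary tools}

\subsection{Thin sets}

\begin{lemma}\label{l.thin}
A set $S$ is thin if and only if $\sum_{j\ge0}2^{4j}\big(4^j+\nu_S(2^j)\big)^{-2}=\infty$. If $S$ is thin, then $\liminf_{R\to\infty}R^{-3}\nu_S(R)=0$, and $(S\cup JS\cup\{x_3=0\})_L$ and all its subsets are thin for every $L>0$.
\end{lemma}

\begin{proof}
We have $\nu_S(R)\le\nu_S(2R)\le C\nu_S(R)$. So $S$ is thin exactly when the series of the terms $\alpha_j=2^{4j}\nu_S(2^j)^{-2}$ diverges. This is equivalent to $\sum_j\min\{1,\alpha_j\}=\infty$, which is the first assertion. If $\nu_S(R)\ge cR^3$ for large $R$, the series converges.

For the last assertion, note that $S_{L+1}$ is covered by $C_L$ translates of $S_1$. Hence the enlarged set satisfies $\nu(R)\le C_L(\nu_S(R)+R^2)$ for $R\ge1$, and the first assertion applies.
\end{proof}

\subsection{Solenoidal cut-offs}

The vector field
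\[
G^\rho(x)=\frac{x}{4\pi|x|^3}\Big(1-\int_{B(0,|x|)}\omega_\rho\Big)
\]
is supported in $\overline B(0,\rho)$, and $\|G^\rho\|_{L^1}\le\rho$. Its divergence is the Dirac mass at the origin minus $\omega_\rho$. For a divergence-free field $v$, we define a skew-symmetric matrix field by
\begin{equation}\label{e.Psi}
\Psi_\rho[v]_{ij}=G^\rho_j*v_i-G^\rho_i*v_j,\qquad\text{so that}\qquad\dv\Psi_\rho[v]=v-\omega_\rho*v .
\end{equation}
Here $(\dv\Psi)_i=\partial_j\Psi_{ij}$. If $v$ is mirror invariant, so is $\Psi_\rho[v]$.

\begin{lemma}\label{l.approx}
Let $u_0\in L^2_{uloc,\sigma}(\R^3)$ and $n\ge1$. There is a divergence-free field $u_0^n$, supported in $Q_{2n}$ and equal to $u_0$ on $Q_n$, such that $\|u_0^n\|_{L^2_{uloc}}\le C\|u_0\|_{L^2_{uloc}}$. It is mirror invariant if $u_0$ is.
\end{lemma}

\begin{proof}
Let $A=\|u_0\|_{L^2_{uloc}}$ and $v=\omega_n*u_0$, so that $|v|\le CA$. Put
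\[
\Psi'_{ij}(x)=\int_0^1s\,\big(v_i(sx)x_j-v_j(sx)x_i\big)\,ds .
\]
Then $\dv\Psi'=\int_0^1\frac{d}{ds}\big(s^2v(sx)\big)\,ds=v$ and $|\Psi'|\le CA|x|$. Also $\|\Psi_n[u_0]\|_{L^2_{uloc}}\le CnA$. The field
\[
u_0^n=\dv\big(\phi_{0,n}(\Psi_n[u_0]+\Psi')\big)=\phi_{0,n}u_0+(\Psi_n[u_0]+\Psi')\nabla\phi_{0,n}
\]
has the required properties.
\end{proof}

\subsection{Regular flows}

We recall the theory of bounded mild solutions \cite{GIM}. A divergence-free datum $a_0\in C_b^\infty(\R^3)$ generates a unique solution of
\begin{equation}\label{e.mild}
a(t)=e^{t\Delta}a_0-\int_0^tO_{t-s}*(a\otimes a)(s)\,ds,
\end{equation}
which remains a regular flow as long as its $L^\infty$ norm stays bounded. By uniqueness, mirror invariance is preserved. The kernel $O_t$ of $e^{t\Delta}\PP\dv$ has mean zero and satisfies $|O_t(x)|\le C(|x|+\sqrt t)^{-4}$. Hence
\begin{equation}\label{e.O}
\|O_t*F\|_{L^\infty}\le C\min\big\{t^{-\frac12}\|F\|_{L^\infty},\ t^{-\frac14}[F]_{C^{1/2}}\big\}.
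\end{equation}

\begin{lemma}\label{l.flow}
In (a) and (b), the data are divergence-free, mirror invariant and in $C_b^\infty$.
\begin{enumerate}
\item[(a)] Let $a$ be a regular flow on $[0,T]$. There is $\delta_0>0$ such that, if $t_0\in[0,T)$ and $\|z\|_{L^\infty}\le\delta_0$, then $a(t_0)+z$ generates a regular flow on $[t_0,T]$.
\item[(b)] Given $A$ and $T$, there is $\gamma>0$ such that every $a_0$ with $\|a_0\|_{L^\infty}\le A$ and $\|\nabla a_0\|_{L^\infty}\le\gamma$ generates a regular flow on $[0,T]$.
\item[(c)] For every regular flow $a$, there is a background $b$ on the same interval with $b=a$ for $|x_3|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $d$ be the difference of the two solutions. As long as $\|d\|_{L^\infty}\le1$, \eqref{e.mild} and \eqref{e.O} give
\[
\|d(t)\|_{L^\infty}\le\delta_0+C\big(1+\sup|a|\big)\int_{t_0}^t(t-s)^{-\frac12}\|d(s)\|_{L^\infty}\,ds .
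\]
By the singular Gronwall lemma, $\|d\|_{L^\infty}\le C(a,T)\delta_0\le\frac12$ if $\delta_0$ is small. So the solution continues up to time $T$.

(b) Suppose that $\|a\|_{L^\infty}\le A+1$ on some interval $[0,t]\subset[0,T]$. Differentiating \eqref{e.mild} and using the same Gronwall lemma, we get $\|\nabla a\|_{L^\infty}\le C(A,T)\gamma$ there. Hence $[a\otimes a]_{C^{1/2}}\le C(A,T)\gamma^{1/2}$. The second bound in \eqref{e.O} then gives $\|a\|_{L^\infty}\le A+C(A,T)\gamma^{1/2}\le A+\frac12$ if $\gamma$ is small. We conclude by continuity.

(c) Let $\chi(x_3)$ be smooth and even, with $\chi=0$ for $|x_3|\le1$ and $\chi=1$ for $|x_3|\ge2$. Put
\[
b=\chi a+(\partial_3\chi)\Big(\int_0^{x_3}a'(x',s,t)\,ds,\ 0\Big).
\]
This field is mirror invariant. It is divergence-free, because $a_3=0$ on the wall. Subtracting the equation of $a$, we find
\[
f=(\partial_t-\Delta)(a-b)+\PP\dv(a\otimes a-b\otimes b).
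\]
Both $a-b$ and $a\otimes a-b\otimes b$ are smooth, with bounded derivatives, and supported in $\{|x_3|\le2\}$. So $f$ is bounded. For $|x_3|\ge3$ only the last kernel in \eqref{e.Pi} contributes, and integrating $\langle x\rangle^{-4}$ over the slab gives $|f|\le C|x_3|^{-2}$.
\end{proof}

\end{document}
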